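\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor={blue}, citecolor={magenta}]{hyperref}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\V{{\mathbf V}}
\def\W{{\mathcal W}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
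\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title{The quaternionic Maass Spezialschar without triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson-Leung, McGlade, Negrini, Pollack, and Roy proved that a level one cuspidal quaternionic modular form on split $\SO(8)$, of even weight at least $16$, is the theta lift of a genus two Siegel cusp form exactly when its Fourier coefficients obey an analogue of the Maass relations. We give a short proof of their theorem. The required Siegel modular form is recognized from the norm of a single Fourier coefficient along the parabolic subgroup with Levi factor $\GL(4)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A level one Siegel cusp form of genus two and even weight is a Saito-Kurokawa lift precisely when its Fourier coefficients satisfy the Maass relations \cite{EZ}. Pollack \cite{Pol21} found a quaternionic counterpart of this lift, going from $\Sp(4)$ to split $\SO(8)$. Its image was described by linear relations in the paper \cite{JMNPR} of Johnson-Leung, McGlade, Negrini, Pollack, and Roy. Here we prove that description again, by a shorter route. We begin with the two statements to be proved. Both are due to \cite{JMNPR}.

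\subsection{From $D_4$ modular forms to Siegel modular forms}
A level one quaternionic modular form $\varphi$ on $\SO(8)$ or $\Spin(8)$ has Fourier coefficients $a_\varphi(\lambda)\in\C$, where $\lambda$ is a pair of $2\times2$ integer matrices. To a half-integral matrix $T=\mm{a}{b/2}{b/2}{c}$ attach the pair
\[
\lambda_T=\left[\mm{a}{0}{b}{1},\mm{0}{-1}{c}{0}\right].
\]

\begin{theorem}[{\cite[\S1.2]{JMNPR}}]\label{thm:Sp4}
Let $\varphi$ be a level one quaternionic modular form of weight $\ell\geq1$ on $\SO(8)$ or $\Spin(8)$. Then
\[
f_\varphi(Z)=\sum_T\overline{a_\varphi(\lambda_T)}\,e^{2\pi i\tr(TZ)}
\]
converges to a Siegel modular form of weight $\ell$ for $\Sp(4,\Z)$. It is a cusp form whenever $\varphi$ is one.
\end{theorem}

\subsection{The quaternionic Maass relations}
For even $\ell\geq16$, let $\mathrm{SK}_\ell$ be the image of Pollack's lift $\theta^*$. Let $\mathrm{MS}_\ell$ be the quaternionic Maass Spezialschar, recalled in Definition~\ref{def:MS}. The main theorem is the following.

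\begin{theorem}[{\cite[\S1.3]{JMNPR}}]\label{thm:main}
For every even $\ell\geq16$, one has $\mathrm{SK}_\ell=\mathrm{MS}_\ell$.
\end{theorem}

The difficulty lies in Theorem~\ref{thm:Sp4}, which supplies a preimage under $\theta^*$ for each element of $\mathrm{MS}_\ell$. The proof in \cite{JMNPR} first shows that a Fourier-Jacobi coefficient, composed with a suitable linear functional, gives a holomorphic modular form on $\SO(2,3)$. It then transports this form to $\Sp(4)$ by the exceptional isogeny. Since the resulting form is not $f_\varphi$, the construction has to be applied to a twist of $\varphi$ by triality on $\Spin(8)$. The effect of that twist on Fourier coefficients is computed with octonions in \cite[Appendix A]{JMNPR}.

\subsection{The Shalika coefficient}
We use instead the evident inclusions $\Sp(4)\subseteq\GL(4)\subseteq\SO(8)$. The symplectic form $\Omega$ is a character of the unipotent radical of the Siegel parabolic subgroup of $\SO(8)$. The corresponding Fourier coefficient $\varphi^\Omega$ is left $\Sp(4,\Z)$-invariant. An unfolding and Fourier inversion give
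\begin{equation}\label{eq:intro}
\varphi^\Omega(p_Z)=\det(Y)^{\ell/2}F(Z)\,w,\qquad F(Z)=\sum_Ta_\varphi(\lambda_T)e^{2\pi i\tr(TZ)}.
\end{equation}
Here $p_Z\in\Sp(4,\R)$ carries $i1_2$ to $Z=X+iY$, and $w$ is a fixed nonzero vector. Taking norms shows that $\det(Y)^{\ell/2}|F(Z)|$ is $\Sp(4,\Z)$-invariant. For a periodic holomorphic function, this already implies modularity.

Thus we need neither triality nor the isogeny with $\SO(2,3)$, and we never compute the action of a compact group on $w$. From the theory of quaternionic modular forms we quote only two results of Pollack, Theorems~\ref{thm:Whittaker} and~\ref{thm:lift} below. They define the numbers $a_\varphi(\lambda)$ and the map $\theta^*$, and they are also the starting point of \cite{JMNPR}. No result proved in \cite{JMNPR} is used.

Let us place the argument among earlier work. The plan of deducing Theorem~\ref{thm:main} from Theorem~\ref{thm:Sp4} is that of \cite{JMNPR}. Triality permutes the three classes of maximal parabolic subgroups with abelian unipotent radical, so $\varphi^\Omega$ is the counterpart, before twisting, of their Fourier-Jacobi coefficient. Accordingly, Lemma~\ref{lem:unfold} parallels the unfolding in \cite[\S7.1]{JMNPR}. The value of the integral in Lemma~\ref{lem:Bessel} was found in \cite[\S7.2]{JMNPR}, by expanding in Bessel functions of half-integral order and simplifying a double binomial sum. Coefficients of the type $\varphi^\Omega$ underlie the generalized Shalika models of Jiang and Qin \cite{JQ}. Recovering a transformation law from the invariance of an absolute value is a classical device, familiar from Borcherds products \cite[\S13]{Bor}.

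The Fourier-Jacobi method has since been extended by Pollack \cite{Pol24} and McGlade \cite{McG}. Taking the results of \cite{JMNPR} as input, McGlade shows that the second condition in Definition~\ref{def:MS} follows from the first. We do not discuss that refinement, nor the characterization of $\mathrm{SK}_\ell$ by periods in \cite[\S1.4]{JMNPR}.

Section~\ref{sec:prelim} fixes coordinates. Section~\ref{sec:QMF} reviews the Fourier expansion, and Section~\ref{sec:lift} the spaces $\mathrm{SK}_\ell$ and $\mathrm{MS}_\ell$. In Section~\ref{sec:Shalika} we prove \eqref{eq:intro} and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}
This section describes two parabolic subgroups of $\SO(8)$ in matrices. Throughout, $\psi(t)=e^{2\pi it}$, a superscript $0$ marks an identity component, and compact quotients have volume one.

\subsection{The quadratic space and its group}
Let $V$ be the $\Q$-vector space with ordered basis $e_1,\dots,e_4,e_{-1},\dots,e_{-4}$ and bilinear form $(e_i,e_j)=\delta_{i,-j}$. Integrality always refers to this basis. Put $G=\SO(V)$. Its Lie algebra is $\wedge^2V$, acting by $(v\wedge v')x=(v',x)v-(v,x)v'$. Let $\Gamma\subseteq G(\Z)\cap G(\R)^0$ be the group generated by the elements $\exp(e_i\wedge e_j)$ with $i\neq\pm j$.

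The real spaces $V^{\pm}=\Span\{e_j\pm e_{-j}:1\leq j\leq 4\}$ are positive and negative definite, respectively. Set $K^0=\SO(V^+)\times\SO(V^-)$.

\subsection{The Siegel parabolic subgroup}
We regard $\GL(4)$ as a subgroup of $G$ through $g\mapsto\diag(g,{}^tg^{-1})$. For an alternating $4\times4$ matrix $x$, put
\[
n(x)=\mm{1_4}{x}{0}{1_4}=\exp\Big(\sum_{i<j}x_{ij}\,e_i\wedge e_j\Big),\qquad\text{so that}\qquad g\,n(x)\,g^{-1}=n(g\,x\,{}^tg).
\]
The group $\Gamma$ contains $\SL(4,\Z)$ and every $n(x)$ with $x$ integral. The compact group $\SO(4)\subseteq\GL(4,\R)$ is connected and preserves $V^\pm$, so it lies in $K^0$. Finally, set
\[
\Omega=\mm{0}{1_2}{-1_2}{0},\qquad \Sp(4)=\{g\in\GL(4):{}^tg\,\Omega\, g=\Omega\}\subseteq G.
\]

\subsection{The Heisenberg parabolic subgroup}
Let $P=M_PN_P$ be the stabilizer of $\Span\{e_1,e_2\}$. Here $M_P=\GL(2)\times\SO(V_{2,2})$, with $V_{2,2}=\Span\{e_3,e_4,e_{-3},e_{-4}\}$. The group $N_P(\Z)$ lies in $\Gamma$. A pair $\lambda=[T_1,T_2]$ of vectors in $V_{2,2}(\R)$ gives the character of $N_P(\R)$
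\[
\varepsilon_\lambda\big(\exp(e_1\wedge x_1+e_2\wedge x_2+t\,e_1\wedge e_2)\big)=\psi\big((T_1,x_1)+(T_2,x_2)\big),\qquad x_1,x_2\in V_{2,2}(\R).
\]
The characters trivial on $N_P(\Z)$ are the $\varepsilon_\lambda$ with $\lambda$ integral.

We write $\lambda$ as the $4\times2$ matrix $\binom AB$ whose columns are the coordinates of $T_1,T_2$ in the basis $e_3,e_4,e_{-3},e_{-4}$. An element $r=(m,h)\in M_P(\R)$ acts on pairs, with
\begin{equation}\label{eq:action}
r^{-1}\cdot\lambda=h^{-1}\lambda m,\qquad \varepsilon_\lambda(rnr^{-1})=\varepsilon_{r^{-1}\cdot\lambda}(n).
\end{equation}
Put $C=C(\lambda)=A+B$, and define
\[
S(\lambda)=\tfrac12\big((T_i,T_j)\big)_{i,j}=\tfrac12({}^tAB+{}^tBA),\qquad z(\lambda)=\tr C+i(C_{12}-C_{21}).
\]
Note that the $j$-th column of $C$ is zero exactly when $T_j\in V^-$.

We identify $V_{2,2}$ with $M_2(\Q)$ by sending $t_{11}e_3+t_{21}e_4+t_{22}e_{-3}-t_{12}e_{-4}$ to $(t_{ij})$. The pair $\lambda_T$ of the introduction then becomes
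\[
\lambda_T=\binom{A_T}{1_2},\qquad A_T=\mm{a}{0}{b}{c}=T-\tfrac b2J,\qquad J=\mm{0}{1}{-1}{0}.
\]
In particular, $S(\lambda_T)=T$.

\section{Quaternionic modular forms}\label{sec:QMF}
In this section we recall how the numbers $a_\varphi(\lambda)$ are defined and record the positivity facts that we need.

\subsection{Definitions}
Fix $\ell\geq1$. The group $K^0$ acts on $\V_\ell=\mathrm{Sym}^{2\ell}\C^2$ through one of the two quotients $\SU(2)/\mu_2$ of $\SO(V^+)$, chosen as in \cite[Ch.~8]{PolAWS}. Let $\mathfrak p$ be the complexified tangent space of $G(\R)^0/K^0$ at the base point. Then $\V_\ell\otimes\mathfrak p^\vee$ has two irreducible summands, and $D_\ell$ denotes the gradient followed by projection to the smaller one. We call $\varphi\colon G(\R)^0\to\V_\ell$ \emph{quaternionic} if it is smooth, has moderate growth, satisfies $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K^0$, and is killed by $D_\ell$. Let $\mathcal M_\ell(\Gamma)$ be the space of left $\Gamma$-invariant quaternionic functions.

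A \emph{level one quaternionic modular form} of weight $\ell$ on $G$ is a $\V_\ell$-valued automorphic form that is right $G(\widehat\Z)$-invariant and satisfies these conditions at the real place. It restricts to an element of $\mathcal M_\ell(\Gamma)$. This restriction determines it, because $G(\A)=G(\Q)G(\R)^0G(\widehat\Z)$. Indeed, $G(\A_f)=G(\Q)G(\widehat\Z)$ by the Iwasawa decomposition, and $\diag(-1,1,1,1)\in\GL(4,\Z)$ lies in the second component of $G(\R)$. We write $\mathcal A_{0,\Z}(G,\ell)$ for the space of level one cusp forms.

A level one form on $\Spin(8)$ also gives an element of $\mathcal M_\ell(\Gamma)$. This is because the kernel of $\Spin(V)(\R)\to G(\R)^0$ acts trivially on $\V_\ell$, and the generators of $\Gamma$ lift to integral root elements. On either group, cusp forms are bounded.

\subsection{The Fourier expansion}
Write $\lambda\succeq0$ if $z(r^{-1}\cdot\lambda)\neq0$ for all $r\in M_P(\R)^0$. Write $\lambda\succ0$ if, in addition, $S(\lambda)$ is positive definite. For $v\in\Z$ and $z\in\C^\times$, put
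\[
\kappa_v(z)=(z/|z|)^vK_v(|z|),
\]
where $K_v$ is the usual modified Bessel function. The following theorem of Pollack refines work of Wallach \cite{Wal}. It involves a fixed basis $w_{-\ell},\dots,w_\ell$ of $\V_\ell$, specified in Remark~\ref{rem:dictionary}.

\begin{theorem}[{\cite[Theorem 1.2.1]{Pol20}, \cite[Theorem 8.2.2]{PolAWS}}]\label{thm:Whittaker}
Let $\lambda\neq0$, and consider the quaternionic functions $W$ with $W(ng)=\varepsilon_\lambda(n)W(g)$ for all $n\in N_P(\R)$. Unless $\lambda\succeq0$, they all vanish. If $\lambda\succeq0$, they are the multiples of one function $\W_\lambda$, which satisfies
\begin{equation}\label{eq:Whittaker}
\W_\lambda(r)=\det(m)^{\ell+1}\sum_{v=-\ell}^{\ell}\kappa_v\big(2\pi z(r^{-1}\cdot\lambda)\big)\,w_v\qquad\text{for }r=(m,h)\in M_P(\R)^0.
\end{equation}
\end{theorem}

For $\varphi\in\mathcal M_\ell(\Gamma)$ and integral $\lambda$, let
\[
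\varphi_\lambda(g)=\int_{N_P(\Z)\backslash N_P(\R)}\varepsilon_\lambda(n)^{-1}\varphi(ng)\,dn.
\]
When $\lambda\succeq0$, the \emph{Fourier coefficient} $a_\varphi(\lambda)$ is defined by $\varphi_\lambda=a_\varphi(\lambda)\W_\lambda$. For the other nonzero $\lambda$ we have $\varphi_\lambda=0$, and we set $a_\varphi(\lambda)=0$. If $\varphi$ is a cusp form, then $\varphi_0=0$ as well. In all cases,
\begin{equation}\label{eq:FE}
\int_0^1\varphi\big(\exp(t\,e_1\wedge e_2)g\big)\,dt=\sum_\lambda\varphi_\lambda(g).
\end{equation}
This is the Fourier series of a smooth function on a torus, so it converges absolutely and locally uniformly in $g$.

\begin{remark}\label{rem:dictionary}
These are the Fourier coefficients of \cite[\S4.3]{JMNPR}. In the notation used there, $e_{\pm j}=b_{\pm j}$ for $j\leq3$, $e_{\pm4}=-b_{\pm4}$, and
\[
\beta_\lambda(r)=i\,z(r^{-1}\cdot\lambda),\qquad w_v=\frac{i^v\,x^{\ell+v}y^{\ell-v}}{(\ell+v)!\,(\ell-v)!},\qquad \W_\lambda=\W_{[2\pi T_1,2\pi T_2]}.
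\]
The relation $\lambda\succ0$ is defined there by $\lambda\succeq0$ and $\det S(\lambda)>0$. This is equivalent to our definition, because $\SO(V_{2,2})(\R)^0$ moves any negative definite plane into $V^-$, where $z$ vanishes.
\end{remark}

\subsection{Positivity}
The next lemma is known; see \cite[Proposition 10.0.1]{Pol20} and \cite[\S4.4]{JMNPR}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:positive}
\begin{enumerate}
\item If $T$ is positive definite, then $\lambda_T\succ0$.
\item If $\varphi\in\mathcal M_\ell(\Gamma)$ is bounded and $a_\varphi(\lambda)\neq0$, then $\lambda\succ0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A positive definite plane meets $V^-$ only in $0$. Hence $\det C$ has no zero on the connected set $M_P(\R)^0\cdot\lambda_T$. At $\lambda_T$ it equals $(a+1)(c+1)>0$. Therefore $|z|^2=\sum C_{ij}^2+2\det C$ is positive on this set.

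(2) Suppose $S(\lambda)$ is not positive definite. It suffices to show that $|z|$ takes arbitrarily small values on the orbit of $\lambda$ under $\SL(2,\R)\times\SO(V_{2,2})(\R)^0$. Indeed, $K_0$ is unbounded near $0$, so $\W_\lambda$ is then unbounded, whereas $\varphi_\lambda$ is bounded.

After acting by $\SO(2)$, we may assume $(T_1,T_2)=0$ and $(T_1,T_1)\leq0$. If $(T_1,T_1)<0$ or $T_1=0$, choose $h$ with $h^{-1}T_1\in V^-$. Then $z([t\,h^{-1}T_1,t^{-1}h^{-1}T_2])\to0$ as $t\to\infty$. Otherwise, pick an isotropic $T'\in V_{2,2}(\R)$ with $(T_1,T')=1$. Let $h_t$ multiply $T_1$ by $t^2$, multiply $T'$ by $t^{-2}$, and fix their orthogonal complement. Since $T_2\perp T_1$, the vector $h_t^{-1}T_2$ stays bounded as $t\to\infty$. Thus $[t\,h_t^{-1}T_1,t^{-1}h_t^{-1}T_2]\to0$.
\end{proof}

\section{The lift and the Spezialschar}\label{sec:lift}
We now define the two spaces in Theorem~\ref{thm:main}. In this section $\ell\geq16$ is even, and all pairs are integral and satisfy $\lambda\succ0$. By Lemma~\ref{lem:positive}(2), no other pairs contribute to a cusp form.

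\subsection{The Saito-Kurokawa subspace}
Let $R(\lambda)$ be a set of representatives for
\[
\GL(2,\Z)\backslash\{\rho\in M_2(\Z):\det\rho\neq0,\ \lambda\rho^{-1}\text{ is integral}\}.
\]
We choose them with positive determinant, so that $\lambda\rho^{-1}\succ0$.

\begin{theorem}[{\cite[Theorem 4.1.1]{Pol21}}]\label{thm:lift}
Let $f=\sum_{T>0}a_f(T)e^{2\pi i\tr(TZ)}$ be a cusp form of even weight $\ell\geq16$ for $\Sp(4,\Z)$. Its theta lift $\theta^*(f)$ lies in $\mathcal A_{0,\Z}(G,\ell)$, and
\begin{equation}\label{eq:lift}
a_{\theta^*(f)}(\lambda)=\sum_{\rho\in R(\lambda)}\det(\rho)^{\ell-1}\,\overline{a_f\big(S(\lambda\rho^{-1})\big)}.
\end{equation}
\end{theorem}

By definition, $\mathrm{SK}_\ell$ is the image of $\theta^*$.

\subsection{The Maass Spezialschar}
A pair $\lambda$ is \emph{strongly primitive} if $R(\lambda)$ has only one element. For $T>0$, the pair $\lambda_T$ satisfies $\lambda_T\succ0$ by Lemma~\ref{lem:positive}(1). It is strongly primitive, because the lower block of $\lambda_T\rho^{-1}$ is $\rho^{-1}$.

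\begin{definition}[{\cite[\S5.3]{JMNPR}}]\label{def:MS}
The space $\mathrm{MS}_\ell$ consists of the $\varphi\in\mathcal A_{0,\Z}(G,\ell)$ with the following two properties.
\begin{enumerate}
\item For strongly primitive $\lambda$, the number $a_\varphi(\lambda)$ depends only on $S(\lambda)$.
\item Let $a_\varphi^{\mathrm{prim}}(\mu)$ be the common value of $a_\varphi$ on the strongly primitive pairs $\mu'$ with $S(\mu')=S(\mu)$. Then, for every $\lambda$,
\[
a_\varphi(\lambda)=\sum_{\rho\in R(\lambda)}\det(\rho)^{\ell-1}\,a_\varphi^{\mathrm{prim}}(\lambda\rho^{-1}).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:easy}
One has $\mathrm{SK}_\ell\subseteq\mathrm{MS}_\ell$.
\end{lemma}
\begin{proof}
For strongly primitive $\lambda$, formula \eqref{eq:lift} reads $a_{\theta^*(f)}(\lambda)=\overline{a_f(S(\lambda))}$. This gives (1), and it turns \eqref{eq:lift} into (2).
\end{proof}

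\section{The Shalika coefficient}\label{sec:Shalika}
In this section we prove Theorems~\ref{thm:Sp4} and~\ref{thm:main}. The central step is Proposition~\ref{prop:key}. We fix $\ell\geq1$ and $\varphi\in\mathcal M_\ell(\Gamma)$, not necessarily cuspidal.

\subsection{Fourier coefficients indexed by alternating forms}
For an integral alternating $4\times4$ matrix $\omega$, define
\[
\varphi^\omega(g)=\int_{(\R/\Z)^6}\varphi(n(x)g)\,\psi\Big(-\sum_{i<j}\omega_{ij}x_{ij}\Big)\,dx.
\]
The substitution $x\mapsto\gamma\,x\,{}^t\gamma$ shows that
\begin{equation}\label{eq:equivariance}
\varphi^\omega(\gamma g)=\varphi^{{}^t\gamma\omega\gamma}(g)\qquad\text{for }\gamma\in\SL(4,\Z).
\end{equation}
In particular, the \emph{Shalika coefficient} $\varphi^\Omega$ is left $\Sp(4,\Z)$-invariant. Another consequence is the standard fact that $\varphi$ is determined by the $\varphi_\lambda$.

\begin{lemma}\label{lem:unique}
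If $\varphi_\lambda=0$ for all $\lambda$, then $\varphi=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:FE}, $\varphi^\omega=0$ whenever $\omega_{12}=0$. An arbitrary alternating form $\omega$ on $\Q^4$ has an isotropic plane. Choose $\gamma\in\SL(4,\Z)$ whose first two columns span it. Then $({}^t\gamma\omega\gamma)_{12}=0$, so $\varphi^\omega=0$ by \eqref{eq:equivariance}. Hence $\varphi=\sum_\omega\varphi^\omega=0$.
\end{proof}

Put $u(s)=\exp(s\,e_3\wedge e_4)\in M_P(\R)^0$. It sends $e_{-3}$ to $e_{-3}-se_4$ and $e_{-4}$ to $e_{-4}+se_3$, and it fixes the other basis vectors. Therefore
\begin{equation}\label{eq:shift}
u(s)^{-1}\cdot\binom{A}{1_2}=\binom{A-sJ}{1_2}.
\end{equation}

\begin{lemma}\label{lem:unfold}
With $T$ running over all half-integral symmetric $2\times2$ matrices,
\[
\varphi^\Omega(g)=\sum_T\int_\R\varphi_{\lambda_T}(u(s)g)\,ds,
\]
and the right side converges absolutely.
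\end{lemma}
\begin{proof}
Write $n(x)=n'u(s)$ with $s=x_{34}$. Then $n'\in N_P(\R)$, and for $\lambda=\binom AB$ we have $\varepsilon_\lambda(n')=\psi\big(\sum_{i,j\leq2}B_{ji}\,x_{i,j+2}\big)$. The character defining $\varphi^\Omega$ is $\psi(x_{13}+x_{24})$. Integration over $x_{12}$ produces the series \eqref{eq:FE}, and integration over the four $x_{i,j+2}$ retains its terms with $B=1_2$. Thus, with absolute convergence,
\[
\varphi^\Omega(g)=\sum_{A\in M_2(\Z)}\int_0^1\varphi_{\binom{A}{1_2}}(u(s)g)\,ds.
\]
Each $A$ equals $A_T-kJ$ for exactly one $T$ and one $k\in\Z$. Since $u(k)\in\Gamma$, formulas \eqref{eq:action} and \eqref{eq:shift} show that the integrand for this $A$ is $\varphi_{\lambda_T}(u(k+s)g)$. Now sum over $k$.
\end{proof}

\subsection{The archimedean integral}
The integrals in Lemma~\ref{lem:unfold} reduce to the following one, whose value does not depend on $v$.

\begin{lemma}\label{lem:Bessel}
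For $t>0$ and $v\in\Z$, one has $\int_\R\kappa_v(t+is)\,ds=\pi e^{-t}$.
\end{lemma}
\begin{proof}
The standard integral representation \cite[3.471(9)]{GR} states that
\[
\int_0^\infty y^{v-1}e^{-\alpha/y-\beta y}\,dy=2(\alpha/\beta)^{v/2}K_v\big(2\sqrt{\alpha\beta}\big)\qquad(\mathrm{Re}\,\alpha>0,\ \mathrm{Re}\,\beta>0).
\]
Taking $\alpha=\overline\beta=(t+is)/2$ and $y=e^\theta$ gives
\[
\kappa_v(t+is)=\frac12\int_\R e^{v\theta-t\cosh\theta}\,e^{is\sinh\theta}\,d\theta=\int_\R\Phi(\xi)\,e^{is\xi}\,d\xi,
\]
where $\Phi(\sinh\theta)=e^{v\theta-t\cosh\theta}/(2\cosh\theta)$. The function $\Phi$ is Schwartz. By Fourier inversion, the integral over $s$ equals $2\pi\Phi(0)=\pi e^{-t}$.
\end{proof}

\begin{remark}
The same integral is the main technical point in the holomorphy of the Fourier-Jacobi coefficient on $\SO(4,n+2)$ \cite[\S1.1]{JMNPR}. Lemma~\ref{lem:Bessel} therefore also replaces the Bessel function calculation of \cite[\S7.2]{JMNPR}, for every $n$.
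\end{remark}

For $Z=X+iY$ in the Siegel upper half space $\mathcal H_2$, set
\[
\nu(X)=\mm{1_2}{X}{0}{1_2},\qquad p_Z=\nu(X)\diag(Y^{1/2},Y^{-1/2})\in\Sp(4,\R).
\]
Let $w=\frac14e^{-4\pi}\sum_vw_v$, a nonzero vector of $\V_\ell$.

\begin{proposition}\label{prop:key}
The series $F(Z)=\sum_Ta_\varphi(\lambda_T)e^{2\pi i\tr(TZ)}$ is supported on positive semi-definite $T$ and defines a holomorphic function on $\mathcal H_2$. Moreover,
\[
\varphi^\Omega(p_Z)=\det(Y)^{\ell/2}F(Z)\,w.
\]
\end{proposition}
\begin{proof}
Put $m=Y^{1/2}$ and $\delta=\det m$. Then $u(s)p_Z=n_sr_s$, where
\[
n_s=u(s)\nu(X)u(s)^{-1}\in N_P(\R),\qquad r_s=u(s)\diag(m,m^{-1})\in M_P(\R)^0.
\]
As an element of $G$, $\nu(X)$ equals $\exp\big(\sum_{i,j\leq2}X_{ij}\,e_i\wedge e_{-j-2}\big)$. Since $X$ is symmetric, \eqref{eq:action} and \eqref{eq:shift} give
\[
\varepsilon_{\lambda_T}(n_s)=\psi\big(\tr((A_T-sJ)X)\big)=\psi(\tr(TX)).
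\]
The element $\diag(m,m^{-1})$ of $M_P$ is the pair $(m,h)$ with $h^{-1}\binom AB=\binom{mA}{m^{-1}B}$. Using $mJm=\delta J$, we find
\[
r_s^{-1}\cdot\lambda_T=\binom{m(A_T-sJ)m}{1_2}=\binom{mTm-(s+\frac b2)\delta J}{1_2},
\]
and hence
\begin{equation}\label{eq:z}
z(r_s^{-1}\cdot\lambda_T)=2+\tr(TY)-i\delta(2s+b).
\end{equation}

If $T$ is not positive semi-definite, some $Y>0$ has $\tr(TY)=-2$. Then \eqref{eq:z} vanishes at $s=-b/2$, so $\lambda_T\succeq0$ fails and $\varphi_{\lambda_T}=0$. Consequently, when $\lambda_T\succeq0$, the real part of \eqref{eq:z} is positive. In that case \eqref{eq:Whittaker} and Lemma~\ref{lem:Bessel} yield
\[
\int_\R\W_{\lambda_T}(u(s)p_Z)\,ds=\psi(\tr(TX))\,\delta^{\ell+1}\,\frac{\pi e^{-2\pi(2+\tr(TY))}}{4\pi\delta}\sum_vw_v=\delta^\ell e^{2\pi i\tr(TZ)}\,w.
\]
Lemma~\ref{lem:unfold} now gives the stated identity, together with the absolute convergence of $F$ at every $Z$. As only $T\geq0$ occur, the convergence is uniform on each region $Y\geq\epsilon1_2$. Thus $F$ is holomorphic.
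\end{proof}

\subsection{Modularity}
It remains to take norms in Proposition~\ref{prop:key}.

\begin{proof}[Proof of Theorem~\ref{thm:Sp4}]
Give $\V_\ell$ a $K^0$-invariant norm. The function $\|\varphi^\Omega\|$ on $\Sp(4,\R)$ is left $\Sp(4,\Z)$-invariant by \eqref{eq:equivariance}. It is also right invariant under the stabilizer of $i1_2$, which lies in $\SO(4)\subseteq K^0$. By Proposition~\ref{prop:key}, the function $\det(Y)^{\ell/2}|F(Z)|$ is therefore $\Sp(4,\Z)$-invariant. In terms of the usual slash operator, $F|_\ell\gamma$ and $F$ have the same absolute value for each $\gamma\in\Sp(4,\Z)$.

We may assume $F\neq0$. A holomorphic function of constant absolute value is constant, so $F|_\ell\gamma=\chi(\gamma)F$ for a character $\chi$ of $\Sp(4,\Z)$. This group is generated by $\Omega$ and the integral translations $\nu(X)$ \cite[\S3]{Kli}. The translations fix $F$. With $\tau=\nu(1_2)$ one has $\Omega=\tau(\Omega\tau\Omega^{-1})\tau$, so $\chi(\Omega)=\chi(\tau)^3=1$. Hence $\chi=1$, and $F$ is a Siegel modular form of weight $\ell$ and level one.

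The function $f_\varphi(Z)=\overline{F(-\overline Z)}$ is holomorphic and periodic, and it inherits the relation $f_\varphi(-Z^{-1})=\det(Z)^\ell f_\varphi(Z)$ from $F$. So it is a Siegel modular form of weight $\ell$ and level one as well. If $\varphi$ is cuspidal, then only $T>0$ occur, by Lemma~\ref{lem:positive}(2).
\end{proof}

\subsection{Application to the Spezialschar}
Together with Lemma~\ref{lem:easy}, the following corollary proves Theorem~\ref{thm:main}.

\begin{corollary}
If $\ell\geq16$ is even and $\varphi\in\mathrm{MS}_\ell$, then $\varphi=\theta^*(f_\varphi)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:Sp4}, $f=f_\varphi$ is a Siegel cusp form of weight $\ell$ and level one. For integral $\mu\succ0$, we may compute $a_\varphi^{\mathrm{prim}}(\mu)$ on the strongly primitive pair $\lambda_{S(\mu)}$. This gives
\[
a_\varphi^{\mathrm{prim}}(\mu)=a_\varphi(\lambda_{S(\mu)})=\overline{a_f(S(\mu))}.
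\]
Comparing Definition~\ref{def:MS}(2) with \eqref{eq:lift}, we get $a_\varphi(\lambda)=a_{\theta^*(f)}(\lambda)$ for all integral $\lambda\succ0$. Both forms are cuspidal, so their constant terms vanish, and so do their remaining Fourier coefficients by Lemma~\ref{lem:positive}(2). Lemma~\ref{lem:unique} shows that $\varphi-\theta^*(f)=0$.
\end{proof}

\end{document}
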